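\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[mathscr]{euscript}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{qn}[prop]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{Holim}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\kk}{\Bbbk}
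\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ac}{\mathbf{K}_{\mathrm{acy}}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Qcoh}{\mathbf{Qcoh}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cb}{\mathscr{B}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cd}{\mathscr{D}}
\newcommand{\ce}{\mathscr{E}}
\newcommand{\cg}{\mathscr{G}}
\newcommand{\ci}{\mathscr{I}}
\newcommand{\ck}{\mathscr{K}}
\newcommand{\cn}{\mathscr{N}}
\newcommand{\cp}{\mathscr{P}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fJ}{\mathsf{J}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ang}[1]{\langle#1\rangle}

\begin{document}

\title{Enhancements of categories of acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Neeman and Stellari asked whether the homotopy category of acyclic complexes over an abelian category has a unique enhancement. We prove that it does for coherent and quasi-coherent sheaves on reduced noetherian schemes, for modules over nonsingular rings, and for finite-dimensional modules over split self-injective algebras. In general it does not, whatever the ground ring. The counterexample also settles their question about complexes with cohomology in a Serre subcategory. The results apply to bounded, half-bounded and unbounded complexes.
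\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Passing from a pretriangulated dg category to its homotopy category discards the complexes of morphisms and keeps only their cohomology. The uniqueness problem for enhancements asks when the discarded information can be recovered. It cannot always be recovered: stable module categories gave the first counterexamples \cite{Sc,DS}, and examples over a field came later \cite{RV}. For derived categories, on the other hand, uniqueness was established in growing generality by Lunts and Orlov \cite{LO}, Canonaco and Stellari \cite{CS}, and Antieau \cite{An}.

The derived category of an abelian category $\ca$ is defined by the sequence
\[
\Ac^?(\ca)\longrightarrow\K^?(\ca)\longrightarrow\D^?(\ca),\qquad ?=b,+,-,\emptyset,
\]
whose first term is the homotopy category of acyclic complexes. Canonaco, Neeman and Stellari \cite{CNS} proved that the second and third terms have unique enhancements for every $\ca$. In \cite[Section 5.4]{CNS} they raised two questions.
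\begin{enumerate}
\item[(Q1)] Is the enhancement of $\Ac^?(\ca)$ unique as well?
\item[(Q2)] For a Serre subcategory $\cb\subseteq\ca$, let $\D^?_\cb(\ca)$ consist of the complexes whose cohomology lies in $\cb$. Is its enhancement unique?
\end{enumerate}
By Auslander's formula, (Q1) is a case of (Q2). The arguments of \cite{LO,CS,CNS} rely on presenting the category as a quotient, whereas $\Ac^?(\ca)$ comes as a kernel. It has a natural t-structure, but it need not be the derived category of the heart. For the dual numbers, for instance, the heart is semisimple and its simple object has a self-extension of degree two.

We show that both questions have a negative answer, and that (Q1) has a positive answer in two large classes of examples. Call $B\in\ca$ \emph{weakly nonsingular} if it has the following property. For every object $M$ and every subobject $Z\subseteq M$, there is a morphism $u\colon M\to M'$, monic on $Z$, such that every morphism $M'\to B$ which vanishes on $u(Z)$ vanishes on $u(M)$. Nonsingular modules have this property. If $\ca$ has enough injectives, so does any object receiving no nonzero morphism from an injective.

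\begin{thmInt}\label{A}
Let $\ca$ be an abelian category in which every object is a quotient of a weakly nonsingular object. Then $\Ac^?(\ca)$ has a unique enhancement, for $?=b,+,-,\emptyset$.
\end{thmInt}

There is no finiteness assumption and the ground ring is arbitrary. By Corollaries~\ref{rings} and~\ref{schemes}, the theorem applies to:
\begin{itemize}
\item $\Coh(X)$ and $\Qcoh(X)$, for any reduced noetherian scheme $X$;
\item $\Qcoh(X)$, for any noetherian scheme without closed associated points, and also $\Coh(X)$ if such an $X$ is proper over a field;
\item modules over a right nonsingular ring (for example a domain) or over an integral group ring, and abelian sheaves on a topological space.
\end{itemize}

Self-injective algebras lie at the opposite extreme, since every module is then a quotient of an injective. They require a different argument. Recall that a finite-dimensional algebra over a field is \emph{split} if its simple modules have only scalar endomorphisms. This is automatic over an algebraically closed field.

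\begin{thmInt}\label{B}
Assume that the ground ring $\kk$ is a field, and let $\Lambda$ be a split finite-dimensional self-injective $\kk$-algebra. Then $\Ac^?(\fmod\Lambda)$ has a unique enhancement, for $?=b,+,-,\emptyset$.
\end{thmInt}

The conclusion fails when the simple modules have large fields of endomorphisms.

\begin{thmInt}\label{C}
Let $\kk$ be a nonzero commutative ring.
\begin{enumerate}
\item There is a self-injective artinian $\kk$-algebra $\Lambda$ such that none of the four categories $\Ac^?(\fmod\Lambda)$ has a unique enhancement.
\item There are a $\kk$-linear abelian category $\ca$ of global dimension at most two and a Serre subcategory $\cb$ such that none of the four categories $\D^?_\cb(\ca)$ has a unique enhancement.
\end{enumerate}
\end{thmInt}

In characteristic zero, uniqueness for $\Ac^?(\Coh(X))$ can already fail when $X$ is a non-reduced point (Proposition~\ref{point}). We do not obtain a necessary and sufficient condition on $\ca$. In particular, arbitrary finite-dimensional algebras remain untreated (Question~\ref{open}).

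\subsection*{The strategy of the proofs}

A completion argument reduces Theorems~\ref{A} and~\ref{B} to bounded complexes. In the standard enhancement of $\Ac^b(\ca)$, each $A\in\ca$ gives a dg module $\RHom(-,A)$. Acyclic complexes are totalizations of these modules. Our task is to find their counterparts over an unknown enhancement.

For Theorem~\ref{A}, we observe that the cohomology objects of such a module are determined by the triangulated structure. Modulo a suitable Serre subcategory, only the lowest one survives. When $A$ is weakly nonsingular, this lets us construct the module functorially as a localization of an object of the heart. The other objects of $\ca$ are reached by resolutions.

For Theorem~\ref{B}, an arbitrary enhancement produces a self-injective algebra $\Lambda'$, and we must prove that $\Lambda'\cong\Lambda$. We turn a filtered projective module into an acyclic complex by placing its layers two degrees apart. Doing this with two different indexings of the radical filtration gives two objects. The morphisms between them recover the radical of the algebra together with its multiplication.

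\subsection*{Related work}

The t-structure on acyclic complexes was studied by Neeman \cite{Ne}, and its heart is Auslander's category of effaceable functors \cite{Au}. Our completion argument adapts \cite[Section 6.3]{CNS}; see \cite{CNS2} for a general theory of such arguments. The objects of Section~\ref{sec:inj} are a variant of the derived injectives of Genovese, Lowen and Van den Bergh \cite{GLV}.

Theorem~\ref{B} uses Keller's description of modules as twisted complexes of simples \cite{Ke}. Rickard and Rouquier \cite{RR} used filtered objects of the stable category to recover the graded algebra associated with the radical filtration. Passing to the non-negative part of an $A_\infty$-algebra also appears in \cite{KLW}. The objects $A\ang m$ below are an algebraic form of the bigraded objects of synthetic homotopy theory \cite{Ps}.

Rizzardo, Symons and Van den Bergh \cite{RSV} have shown that a bounded t-structure does not force uniqueness. The deformation in Theorem~\ref{C} and the method for comparing triangulated structures come from \cite{RV,RSV}. Our contribution there is to realize an example of this kind by acyclic complexes, over any ground ring.

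\subsection*{Structure of the paper}

Section~\ref{sec:ac} describes the t-structure and reduces to the bounded case. Section~\ref{sec:inj} develops the properties of injective objects that hold in every enhancement. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\subsection*{Notation and conventions}

Everything is linear over a commutative ring $\kk$, and modules are right modules. A \emph{dg functor} means a morphism in the localization of the category of dg categories at the quasi-equivalences, and an \emph{equivalence} of dg categories is an isomorphism there. An \emph{enhancement} of a triangulated category $\ct$ is a pretriangulated dg category $\cd$ with an exact equivalence $H^0(\cd)\cong\ct$, which we use to identify the two. Uniqueness means that any two enhancements are equivalent as dg categories. It does not depend on the universe \cite[Section 3.5]{CNS}, so we assume that $\ca$ is small.

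We write $\RHom$ for complexes of morphisms and $\Hom$ for their $H^0$. Homotopy limits and colimits are taken in the associated stable $\infty$-categories \cite{Co}. We write $\Ind(\cd)$ for the derived dg category of $\cd$-modules, and $\Tw$ for twisted complexes. The dg category $\cc_{\le0}$ is obtained from $\cc$ by applying $\tau^{\le0}$ to all complexes of morphisms. If $H^0(\cc)$ has a t-structure, then the inclusion of the heart is a dg functor, and $\tau^{\ge n}$ is a dg endofunctor of $\cc_{\le0}$.

\section{Acyclic complexes}\label{sec:ac}

Here we collect the facts about $\Ac^?(\ca)$ that hold for every abelian category.

\subsection{The t-structure}

Let $\fmod\ca$ be the category of finitely presented contravariant functors on $\ca$, and put $h_A=\Hom(-,A)$. This abelian category has global dimension at most two, and $A\mapsto h_A$ induces an equivalence $\K^?(\ca)\cong\D^?(\fmod\ca)$; see \cite[Remark 1.3]{CNS}. The cokernels of the maps $h_B\to h_C$ induced by epimorphisms form a Serre subcategory $\ce$, with quotient $\ca$ \cite{Au}. Therefore
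\begin{equation}\label{auslander}
\Ac^?(\ca)\cong\D^?_\ce(\fmod\ca),
\end{equation}
and $\Ac^?(\ca)$ has a t-structure with heart $\ce$.

Up to isomorphism, an acyclic complex is $\le n$ if it vanishes in degrees $>n$, and is $\ge n$ if it vanishes in degrees $<n-2$. Thus we view an object of $\ce$ as a short exact sequence $E=(E^{-2}\to E^{-1}\to E^0)$. If $Z^i$ denotes the cycles of an acyclic complex $X$, its cohomology objects for this t-structure are
\[
H^nX=(Z^{n-1}\to X^{n-1}\to Z^n).
\]

Put $\ct=\Ac^b(\ca)$. Let $\cg$ be the Grothendieck category of ind-objects of $\ce$, that is, of left exact contravariant functors on $\ce$. An object $G\in\cg$ is \emph{fp-injective} if $\Hom(-,G)$ is exact on $\ce$. In that case $\Ext^i_\cg(E,G)=0$ for $E\in\ce$ and $i>0$.

For $E\in\ce$ and $A\in\ca$, left exactness of $\Hom(-,A)$ gives
\begin{equation}\label{degree2}
\Hom_{\K(\ca)}(E,A[i])=0\qquad(i\ne2).
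\end{equation}
So the restriction of $\Hom_{\K(\ca)}(-,A[2])$ to $\ce$ is an fp-injective object of $\cg$, which we denote by $eA$. As a functor on $\ca$ it is $\Ext^1(-,A)$. The projection $E\to E^{-2}[2]$ defines a morphism $c_E\colon E\to eE^{-2}$.

\begin{lem}\label{basic}
Let $E,E'\in\ce$ and $A\in\ca$.
\begin{enumerate}
\item The module $\Hom(E',E[i])$ is the $i$-th cohomology of the complex
\[
\Hom(E',eE^{-2})\to\Hom(E',eE^{-1})\to\Hom(E',eE^0),
\]
placed in degrees $0,1,2$. In particular it vanishes for $i>2$, and $c_E$ is a kernel of $eE^{-2}\to eE^{-1}$.
\item Every morphism $E\to eA$ has the form $e(f)c_E$ for some $f\colon E^{-2}\to A$. It becomes zero in $eA'$ for some monomorphism $A\to A'$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), filter $E$ by its terms and use \eqref{degree2}. The first claim in (2) holds because a chain map $E\to A[2]$ is a morphism $E^{-2}\to A$. For the second, take for $A'$ the pushout of $E^{-1}$ along $f$.
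\end{proof}

\subsection{Reduction to bounded complexes}

We say that a t-structure on a triangulated category is \emph{right complete} if the following hold.
\begin{enumerate}
\item[(R1)] For all $X,Y$, both $\lim_n$ and $\lim^1_n$ of $\Hom(\tau^{>n}X,Y)$ vanish.
\item[(R2)] Every sequence $X_0\to X_1\to\cdots$ inducing isomorphisms $X_n\cong\tau^{\le n}X_{n+1}$ is isomorphic to $(\tau^{\le n}X)_n$ for some $X$.
\end{enumerate}
Left completeness is the dual notion. Neither refers to an enhancement.

\begin{lem}\label{complete}
Let $\cc_1,\cc_2$ be pretriangulated dg categories with right complete t-structures. Every t-exact equivalence between their bounded above parts extends to a t-exact equivalence $\cc_1\cong\cc_2$. The dual statement holds for left complete t-structures.
\end{lem}

\begin{proof}
Let $\cc$ be either category, and let $y\colon\cc\to\Ind(\cc^-)$ be the restricted Yoneda functor. For $X'\in\cc^-$ we have $\Hom(X',\tau^{\le n}X)=\Hom(X',X)$ when $n\gg0$. So $yX$ is the homotopy colimit of the $\tau^{\le n}X$, and
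\[
\RHom(yX,yY)\cong\holim_n\RHom(\tau^{\le n}X,Y).
\]
By (R1), $y$ is fully faithful. By (R2), its essential image consists of the homotopy colimits of the sequences considered there. This image, and its aisle $\cc^{\le0}$, depend only on $\cc^-$ and its t-structure.
\end{proof}

\begin{lem}\label{accomplete}
The categories $\Ac(\ca)$ and $\Ac^+(\ca)$ are right complete, and $\Ac^-(\ca)$ is left complete.
\end{lem}

\begin{proof}
The object $\tau^{\le n}X$ is the usual truncation of the complex $X$. Each term of the tower of complexes $\Hom^\bullet(\tau^{\le n}X,Y)$ is thus a product of eventually constant towers. Its homotopy limit is $\Hom^\bullet(X,Y)$, which gives (R1).

In (R2), $X_{n+1}$ is isomorphic to the cone of a chain map $E[-n-2]\to X_n$ with $E\in\ce$. Replace it inductively by this cone. Each degree changes at most three times, so the union $X$ is an acyclic complex over $\ca$. The quotient $X/X_n$ is acyclic and vanishes in degrees $<n-1$, hence $X_n\cong\tau^{\le n}X$.

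The last claim follows by applying the first to $\ca^{\mathrm{op}}$, whose t-structure is a shift of the opposite one.
\end{proof}

Applying Lemma~\ref{complete} to pass from $b$ to $+$ and $-$, and then from $-$ to $\emptyset$, we obtain the following.

\begin{cor}\label{reduce}
If any two enhancements of $\ct$ are related by a t-exact equivalence, then all four categories $\Ac^?(\ca)$ have unique enhancements.
\end{cor}

\section{Injective objects in an enhancement}\label{sec:inj}

Fix an enhancement $\cd$ of $\ct$ and put $\cu=\Ind(\cd)$. We write $\cd_0$ and $\cu_0$ in the case of the standard enhancement, formed by the bounded acyclic complexes. By \cite[Proposition 2.13]{AGH}, the t-structure extends to $\cu$, with aisle generated by $\cd^{\le0}$. Its heart is $\cg$, its cohomology functors commute with filtered colimits, and a bounded below object is the homotopy colimit of its bounded truncations.

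\subsection{Fp-injective objects}

The next notion singles out objects of $\cu$ whose cohomology can be computed inside $\ct$.

\begin{definition}
An object $Y\in\cu$ is \emph{derived fp-injective} if $\Hom(E,Y[i])=0$ for all $E\in\ce$ and $i\ne0$.
\end{definition}

Such an object lies in $\cu^{\ge0}$, and $H^0Y$ is fp-injective.

\begin{ex}\label{examples}
(i) For $A\in\ca$, let $\Gamma A\in\cu_0$ be the dg module $\RHom(-,A[2])$. It is derived fp-injective by \eqref{degree2}, and $H^0\Gamma A=eA$. An object $E\in\ce$ is the totalization of $\Gamma E^{-2}\to\Gamma E^{-1}\to\Gamma E^0$, placed in degrees $0,1,2$.

(ii) If $W\in\cg$ is injective, Brown representability gives an object $I(W)\in\cu$ representing $\Hom_\cg(H^0(-),W)$. It is derived fp-injective, and $H^0I(W)=W$.
\end{ex}

\begin{lem}\label{fpinj}
Let $Y\in\cu$ be derived fp-injective.
\begin{enumerate}
\item For $X\in\ct$ we have $\Hom(X,Y)\cong\Hom(H^0X,H^0Y)$.
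\item We have $H^jY\cong\colim H^jX$, naturally in $Y$, where the colimit runs over the filtered category of pairs $(X\in\ct,\ H^0X\to H^0Y)$. Thus $H^jY$ is obtained from $H^0Y$ by a functor independent of $\cd$.
\item Let $C$ be the cone of a morphism $f\colon Y\to Y'$ of derived fp-injective objects. If $E=\ker H^0f$ belongs to $\ce$, then $\tau^{<0}C\cong E[1]$ and $\tau^{\ge0}C$ is derived fp-injective.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by truncating $X$. For any $Y\in\cu$, the category of pairs $(X\in\ct,\ X\to Y)$ is filtered, because $\Hom(-,Y)$ is cohomological. The map $\colim H^jX\to H^jY$ is invertible for $Y\in\cd$, and both sides commute with filtered colimits in $Y$. Together with (1), this gives (2).

The first claim in (3) is clear. For $E'\in\ce$ and $i>0$, the module $\Hom(E',(\tau^{\ge0}C)[i])$ sits in an exact sequence between $\Hom(E',C[i])$ and $\Hom(E',E[i+2])$. The former vanishes by hypothesis and the latter by Lemma~\ref{basic}.
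\end{proof}

\subsection{Negligible objects}

Let $\cp\subseteq\ca$ be the full subcategory of weakly nonsingular objects. It is closed under subobjects. It is also closed under finite sums, as one sees by applying the definition to one summand after the other.

\begin{definition}
An object $G=\colim E_\alpha$ of $\cg$, with $E_\alpha\in\ce$, is \emph{negligible} if the pro-module $(\Hom(E_\alpha,eB))_\alpha$ is zero for every $B\in\cp$.
\end{definition}

The functor $\Hom(-,eB)$ is exact on $\ce$, hence so is its extension to ind-objects. The negligible objects therefore form a Serre subcategory $\cn\subseteq\cg$ closed under filtered colimits. It does not depend on $\cd$. The following lemma is the reason for the definition of $\cp$.

\begin{lem}\label{negligible}
If $Y\in\cu$ is derived fp-injective, then $H^jY\in\cn$ for all $j>0$.
\end{lem}

\begin{proof}
Fix $B\in\cp$ and a pair $(X,\ g\colon H^0X\to H^0Y)$, and let $Z^i$ be the cycles of $X$. Apply weak nonsingularity of $B$ to $Z^{j-2}\subseteq X^{j-2}$, obtaining $u\colon X^{j-2}\to M'$. Put $Z'=M'/u(Z^{j-2})$. Then every morphism $Z'\to B$ vanishes on the image of $Z^{j-1}\to Z'$.

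Form a complex $X'$ by replacing $X^{j-2}$ with $M'$, and $X^{j-1}$ with its pushout along $Z^{j-1}\to Z'$. It is acyclic, and the evident map $X\to X'$ is the identity on cycles in all degrees other than $j-1$. Since $j-1\ne-1$, the map $H^0X\to H^0X'$ commutes with the embeddings into $eZ^{-1}$. So it is monic, and $g$ extends to $H^0X'$ because $H^0Y$ is fp-injective.

By Lemma~\ref{basic}(2), every morphism $H^jX'\to eB$ comes from a morphism $Z'\to B$, and so it vanishes on $H^jX$. We conclude by Lemma~\ref{fpinj}(2).
\end{proof}

\subsection{A localization}

Call $Y\in\cu$ \emph{local} if $\RHom(G,Y)=0$ for all $G\in\cn$. It suffices to test this on the set of finitely generated objects of $\cn$, so there is a Bousfield localization $\fL$ of $\cu$ onto the local objects. It kills every bounded below object whose cohomology lies in $\cn$.

\begin{prop}\label{local}
\begin{enumerate}
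\item For $B\in\cp$, the object $\fL eB$ is derived fp-injective, and $eB\to H^0\fL eB$ is an isomorphism.
\item If $E\in\ce$ has all its terms in $\cp$, then $E$ is the totalization of $\fL eE^{-2}\to\fL eE^{-1}\to\fL eE^0$, placed in degrees $0,1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $G=\colim E_\alpha$ be negligible. As $eB$ is fp-injective,
\[
\Ext^i_\cg(G,eB)\cong\lim\nolimits^i\Hom(E_\alpha,eB)=0\qquad(i\ge0).
\]
By induction, the terms of the minimal injective resolution $eB\to W^\bullet$ have no nonzero negligible subobject. Hence $I(W^n)$ is local, and $\fL W^n\cong I(W^n)$ by Lemma~\ref{negligible}.

Let $T_n\in\cu$ be the totalization of $W^0\to\dots\to W^n$. The cone of $T_n\to\fL T_n$ has negligible cohomology. Put $Y=\holim_n\fL T_n$, a local object with a map $eB\to Y$. The fibre of $\fL T_{n+1}\to\fL T_n$ is $I(W^{n+1})[-n-1]$. So the fibre of $Y\to\fL T_n$ lies in $\cu^{\ge n+1}$, and $H^jY\cong H^j\fL T_n$ for $j<n$. In the same range $H^jT_n\cong H^j(eB)$. The cone of $eB\to Y$ is therefore bounded below with negligible cohomology, which shows that $Y\cong\fL eB$. For $E\in\ce$, the tower gives
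\[
\Hom(E,Y[i])\cong H^i\Hom(E,W^\bullet)=\Ext^i_\cg(E,eB),
\]
and (1) follows.

(2) Consider the spectral sequence of the totalization in Example~\ref{examples}(i). By Lemma~\ref{negligible} for $\cu_0$, all its rows except the lowest are negligible. Hence the complex
\[
0\to E\to eE^{-2}\to eE^{-1}\to eE^0\to0
\]
has negligible cohomology. This is a statement about $\cg$ alone. Read in $\cu$, it says that the totalization in (2) is $\fL E$.

It remains to see that $E$ is local. For $G=\colim E_\alpha$ negligible we have $\RHom(G,E)\cong\holim\RHom(E_\alpha,E)$. By Lemma~\ref{basic}(1), the cohomology of this inverse system lies in degrees $0,1,2$ and is zero as a pro-module. So the homotopy limit vanishes.
\end{proof}

\section{Uniqueness with weakly nonsingular generators}\label{sec:A}

In this section every object of $\ca$ is a quotient of an object of $\cp$. We construct a t-exact equivalence $\cd_0\to\cd$, and then verify the hypothesis in examples.

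\subsection{The comparison functor}

A \emph{resolution} of $A\in\ca$ is a short exact sequence $R=(P_1\to P_0\to A)$ with $P_0\in\cp$, and hence $P_1\in\cp$. We regard resolutions as objects of $\ce$.

The dg functor $\cp\to\cu$ given by $B\mapsto\fL eB$ extends to a colimit-preserving dg functor $\Phi$ on the derived dg category of $\cp$-modules. Define a dg functor
\[
\fJ\colon\ca\to\cu,\qquad\fJ A=\tau^{\ge0}\Phi(h_A|_\cp).
\]
For $P\in\cp$ we have $\fJ P=\fL eP$, and we identify $H^0\fJ P$ with $eP$.

\begin{lem}\label{resolution}
A resolution $R=(P_1\to P_0\to A)$ gives a distinguished triangle
\[
R[1]\to\Cone(\fJ P_1\to\fJ P_0)\to\fJ A,
\]
which is the truncation triangle of its middle term. The object $\fJ A$ is derived fp-injective.
\end{lem}

\begin{proof}
Let $N$ be the cokernel of $h_{P_0}\to h_A$, as a $\cp$-module. It is the directed union of the images of $h_P$, over the morphisms $P\to A$ with $P\in\cp$. Such an image is resolved by the short exact sequence
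\[
E=(P_1\to P_0\times_AP\to P),
\]
whose terms lie in $\cp$. By Proposition~\ref{local}(2), $\Phi$ sends this image to $E[2]$. Hence $\Phi(N)\in\cu^{\le-2}$.

Now $\Phi(N)$ is the cone of the map $\Cone(\fJ P_1\to\fJ P_0)\to\Phi(h_A|_\cp)$, so this map becomes invertible after applying $\tau^{\ge0}$. Since $R=\ker(eP_1\to eP_0)$, the lemma follows from Lemma~\ref{fpinj}(3).
\end{proof}

Extend $A\mapsto\fJ A[-2]$ by totalization to a dg functor $\fF$ from bounded complexes over $\ca$ to $\cu$.

\begin{lem}\label{heart}
The functor $\fF$ sends $\ce$ to $\ce$. There is an isomorphism $\fF|_\ce\cong\mathrm{id}$ under which $H^0\fF(c_R)=c_R$ for every resolution $R$.
\end{lem}

\begin{proof}
By Lemma~\ref{resolution}, $\fF R$ lies in the heart, and $H^0\fF(c_R)$ identifies it with $\ker(eP_1\to eP_0)=R$. This is natural in $R$.

Let $E=(A\to B\to C)$ be arbitrary. Choose an epimorphism $P\to B$ with $P\in\cp$, and let $P_B\subseteq P_C\subseteq P$ be the kernels of the maps to $B$ and $C$. We get resolutions
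\[
R_A=(P_B\to P_C\to A),\quad R_B=(P_B\to P\to B),\quad R_C=(P_C\to P\to C).
\]
The short exact sequence $h_{P_C}/h_{P_B}\to h_P/h_{P_B}\to h_P/h_{P_C}$ is a subcomplex of $h_A\to h_B\to h_C$. Passing to the quotient yields an exact sequence
\[
0\to R_A\to R_B\to R_C\to E\to0
\]
in $\ce$. Split it into two short exact sequences and apply $\fF$ to the two triangles. This gives $\fF E\cong E$.

So $\fF$ restricts to an exact endofunctor of $\ce$. Every object of $\ce$ is a quotient of a resolution, and hence the isomorphism with the identity extends from resolutions to all of $\ce$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

By Lemma~\ref{heart}, $\fF$ induces maps
\[
\Hom_{\K(\ca)}(E,A[2])\to\Hom(E,\fJ A),
\]
natural in $E\in\ce$ and $A\in\ca$. They define a natural morphism $\alpha_A\colon eA\to H^0\fJ A$. We show that it is invertible.

\smallskip\noindent\emph{Step 1: $\alpha_P$ is the identity for $P\in\cp$.}
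A morphism from a resolution $R$ to $eP$ has the form $e(f)c_R$, with $f$ a morphism of $\cp$. It is fixed by $\alpha_P$, because $H^0\fJ(f)=e(f)$ and $H^0\fF(c_R)=c_R$. The claim follows, since resolutions generate $\cg$.

\smallskip\noindent\emph{Step 2: $\alpha_A$ is monic.}
Let $E=(A\to A'\to C)$ be a short exact sequence. Then $\fF E$ is the totalization of $\fJ A\to\fJ A'\to\fJ C$, and these objects lie in $\cu^{\ge0}$. So $\alpha_A$ restricts to an isomorphism
\begin{equation}\label{kernels}
E=\ker(eA\to eA')\xrightarrow{\ \sim\ }\ker(H^0\fJ A\to H^0\fJ A').
\end{equation}
By Lemma~\ref{basic}(2), every morphism from an object of $\ce$ to $eA$ factors through such a kernel. Hence $\alpha_A$ is monic.

\smallskip\noindent\emph{Step 3: $\alpha_A$ is epic.}
Let $g\colon E\to H^0\fJ A$ be given, with $E\in\ce$. By \eqref{kernels}, it is enough to find a monomorphism out of $A$ which kills $g$.

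For a resolution $R=(P_1\to P_0\to A)$ we have isomorphisms
\begin{align*}
\coker(eP_0\to H^0\fJ A)&\cong\ker(H^1\fJ P_1\to H^1\fJ P_0)\\
&\cong\ker(H^1\Gamma P_1\to H^1\Gamma P_0)\cong\coker(eP_0\to eA).
\end{align*}
They come from Lemma~\ref{resolution}, Lemma~\ref{fpinj}(2) and Example~\ref{examples}(i) respectively, and they are natural for chain maps of resolutions.

Thus $g$ induces a morphism $E\to\coker(eP_0\to eA)$. It lifts to $eA$ after precomposition with an epimorphism $E'\to E$ in $\ce$. Choose a monomorphism $A\to A'$ killing the lift, and extend it to a map from $R$ to a resolution $(P_1'\to P_0'\to A')$. Then the composite $E\to H^0\fJ A'$ lands in the image of $eP_0'$. By Step 1 this image is contained in that of $\alpha_{A'}$, and by Step 2 the composite factors through $eA'$. A further monomorphism $A'\to A''$ therefore kills it.

\smallskip
We can now conclude. The complexes $\RHom(E,A[2])$ and $\RHom(\fF E,\fJ A)$ have cohomology only in degree zero, where $\fF$ induces an isomorphism. By d\'evissage in both variables, $\fF$ is fully faithful on $\cd_0$. By Lemma~\ref{heart} it is t-exact and its image is generated by $\ce$. So it is a t-exact equivalence $\cd_0\to\cd$, and Corollary~\ref{reduce} applies.\qed

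\subsection{Applications}

We use the following observation twice. If $\ca$ has enough injectives and $\Hom(I,B)=0$ for every injective $I$, then $B$ is weakly nonsingular: take for $u$ an embedding of $M$ into an injective.

\begin{cor}\label{rings}
The categories $\Ac^?(\ca)$ have unique enhancements when $\ca$ is one of the following.
\begin{enumerate}
\item $\Mod R$ for a right nonsingular ring $R$, or $\fmod R$ if $R$ is also right noetherian.
\item $\Mod R$ for a ring whose additive group is free, or the category of abelian sheaves on a topological space.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Given $Z\subseteq M$, let $M'$ be the quotient of $M$ by a submodule which is maximal among those meeting $Z$ trivially. Then $Z$ is essential in $M'$, so $M'/Z$ is singular and has no nonzero map to a free module. Thus free modules are weakly nonsingular.

(2) Injective objects are divisible. Every object is a quotient of one whose underlying group, or each of whose stalks, is a free abelian group. The observation applies.
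\end{proof}

\begin{cor}\label{schemes}
Let $X$ be a noetherian scheme. The categories $\Ac^?(\ca)$ have unique enhancements in the following cases.
\begin{enumerate}
\item $X$ is reduced, and $\ca$ is $\Coh(X)$ or $\Qcoh(X)$.
\item No associated point of $X$ is closed, and $\ca=\Qcoh(X)$.
\item $X$ is as in {\rm(2)} and is proper over a field, and $\ca=\Coh(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
A section of a quasi-coherent sheaf on an open set extends to a morphism from a power of the ideal of the complement \cite[Appendix]{Ha}. So the ideal sheaves generate, and it suffices to show that direct sums of copies of $\mathcal O_X$ lying in $\ca$ are weakly nonsingular. Recall that an injective quasi-coherent sheaf is a direct sum of direct images of injective hulls of residue fields, and has injective stalks \cite[II.7]{Ha}.

(1) Let $Z\subseteq M$, and embed $Z$ in an injective $I$. At a generic point the local ring is a field, so the corresponding summand of $I$ is the direct image of a vector space. Replace this space by the span of the image of $Z$. Then $I/Z$ vanishes at all generic points. Let $M'$ be the image of an extension $M\to I$ of $Z\to I$; it is coherent if $M$ is. Since $X$ is reduced, $M'/Z$ has no nonzero map to $\mathcal O_X$.

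(2) The maximal ideal of each closed point contains a nonzerodivisor, and the stalk of an injective $I$ is divisible by it. By Nakayama's lemma $\Hom(I,\mathcal O_X)=0$, and the observation applies.

(3) Embed a coherent sheaf $M$ in an injective $I$, and let $M'$ run over the coherent subsheaves of $I$ containing $M$. The finite-dimensional spaces $\Hom(M',\mathcal O_X)$ have inverse limit $\Hom(I,\mathcal O_X)=0$. Hence one of them maps to zero in $\Hom(M,\mathcal O_X)$.
\end{proof}

\section{Uniqueness for self-injective algebras}\label{sec:B}

Now $\kk$ is a field and $\ca=\fmod\Lambda$, with $\Lambda$ as in Theorem~\ref{B}. We may assume that $\Lambda$ has no simple block, since such a block contributes nothing to $\Ac(\ca)$. Let $S_1,\dots,S_r$ be the simple modules, $\underline\ca$ the stable category and $\Omega$ the syzygy functor.

We use the following facts from \cite{AR}. The category $\ce=\fmod\underline\ca$ is Hom-finite and Frobenius, and each of its objects has an essential socle of finite length. The functor $e$ identifies $\underline\ca$ with the category of projective-injective objects of $\ce$. By the Auslander--Reiten formula, $eA$ is injective in $\cg$ too.

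\subsection{The stable category of an enhancement}

Fix an enhancement $\cd$ of $\ct$. Put $I_A=I(eA)$, and let $\ci\subseteq\cu$ be the full dg subcategory of these objects, so that $H^0(\ci)\cong\underline\ca$. Any derived fp-injective $Y$ with $H^0Y\in\ce$ is isomorphic to an object of $\ci$. Indeed $H^0Y\cong eA$ for some $A$, and the resulting map $Y\to I_A$ is invertible by Lemma~\ref{fpinj}(1).

By Lemma~\ref{basic}(1), the object $\sigma I_A=(\tau^{\ge1}I_A)[1]$ is derived fp-injective. Lemma~\ref{fpinj}(2) gives natural isomorphisms
\[
H^1I_A\cong H^1\Gamma A\cong e\Omega^{-1}A,
\]
the second of which comes from Example~\ref{examples}(i) applied to an injective hull of $A$. So $\sigma$ is an autoequivalence of $H^0(\ci)$ corresponding to $\Omega^{-1}$. For $m\in\mathbb Z$ put
\[
A\ang m=I_{\Omega^{-m}A}[-m],\qquad\text{so that}\qquad\tau^{>m}A\ang m\cong A\ang{m+1}.
\]

Let $\ck\subseteq\cu$ be the pretriangulated subcategory generated by $\ci$. Its objects are bounded below and have cohomology in $\ce$. It contains $\cd$, as one sees by applying Lemma~\ref{fpinj}(3) to $I_{E^{-2}}\to I_{E^{-1}}$ for $E\in\ce$. Let $q\colon\ck\to\cc=\ck/\cd$ be the dg quotient.

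\begin{lem}\label{stable}
\begin{enumerate}
\item The space $\Hom(A\ang m,B\ang n[i])$ vanishes for $i>n-m$. For $i\le n-m$, $q$ maps it bijectively to $\Hom(qI_A,qI_B[i])$.
\item The functor $A\mapsto qI_A$ is an equivalence of categories $\underline\ca\to H^0(\cc)$ commuting with shifts. The objects $qI_{S_a}$ generate $\cc$ under shifts and cones.
\item The dg category $\cc$ determines $\cd$ up to t-exact equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space equals $\Hom(H^{n-i}(A\ang m),e\Omega^{-n}B)$, which gives the vanishing. For $X,Y\in\ck$ we have
\[
\Hom(qX,qY)=\colim_l\Hom(X,\tau^{\ge l}Y),
\]
since the maps $Y\to\tau^{\ge l}Y$ are cofinal among those with cone in $\cd$. If $n-i\ge m$, the space in (1) equals $\Hom(A\ang{n-i},B\ang n[i])$. On it the next transition map is given by the equivalence $\sigma$, so it is bijective. The same holds for all later transition maps.

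(2) The functor is fully faithful by (1), and $qI_A[1]\cong q\sigma I_A$. Its image is closed under cones by Lemma~\ref{fpinj}(3), so it is an equivalence.

We now have two triangulations of $\underline\ca$ with the same shift. Let $C,C'$ be cones of $f\colon A\to B$ for the two of them. The functors on $\underline\ca$ represented by $C$ and $C'$ are projective in $\ce$. Both are extensions of $\ker\Hom(-,f[1])$ by $\coker\Hom(-,f)$. Schanuel's lemma and the Krull--Schmidt theorem give $C\cong C'$. So the simple modules generate for both triangulations.

(3) By (1) and (2), $\ci\cong\cc_{\le0}$. Hence $\ck\cong\Tw(\cc_{\le0})$, and $\cd$ is the kernel of the canonical functor $\Tw(\cc_{\le0})\to\cc$. An object $X\in\cd$ lies in $\cd^{\le0}$ exactly when $\Hom(X,I[-j])=0$ for all $I\in\ci$ and $j>0$.
\end{proof}

Let $\cs$ be a minimal strictly unital $A_\infty$-model of the full subcategory of $\cc$ on the objects $qI_{S_a}$, which we again call $S_a$. Then $\Tw\cs\cong\cc$. The degree zero part of $\cs$ is spanned by the identities, so the part of degree $\ge0$ is an $A_\infty$-subcategory $\cs^{\ge0}$. Let
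\[
p\colon\Tw\cs^{\ge0}\to\cc
\]
be the induced functor. The extension closure $\cb$ of the $S_a$ in $H^0(\Tw\cs^{\ge0})$ is the heart of a bounded t-structure, and is a length category with simple objects $S_a$ \cite[1.3.13--1.3.14]{BBD}.

As in \cite[Section 7]{Ke}, an object of $\cb$ is a direct sum of unshifted objects $S_a$ with a strictly triangular Maurer--Cartan element. Morphisms are closed matrices of scalars. By strict unitality they compose by matrix multiplication. For $M,N\in\cb$, the complex of morphisms over $\cs^{\ge0}$ is the part of degree $\ge0$ of the one over $\cs$. Therefore
\begin{equation}\label{positive}
\Hom(M,N[i])\cong\Hom(pM,pN[i])\qquad(i\ge1).
\end{equation}

We call $\cd$ \emph{good} if each $S_a$ is a quotient in $\cb$ of an object killed by $p$.

\begin{lem}\label{good}
The standard enhancement is good. If $\cd$ is good, then $\cb\cong\fmod\Lambda_\cd$ for a split basic self-injective algebra $\Lambda_\cd$, and $p$ induces an equivalence from the dg stable category $\D^b(\fmod\Lambda_\cd)/\mathrm{Perf}(\Lambda_\cd)$ to $\cc$.
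\end{lem}

\begin{proof}
For $\cd_0$, the functor $q\Gamma$ extends to a dg functor $\D^b(\ca)\to\cc$ which kills the projective modules. It is bijective on $\Hom(S_a,S_b[i])$ for $i\ge0$, by Lemma~\ref{stable}(2) and the equivalence $\D^b(\ca)/\mathrm{Perf}(\Lambda)\cong\underline\ca$ of \cite{Ri}. Passing to minimal models identifies this functor with $p$. So $\cd_0$ is good.

Suppose that $\cd$ is good. By \eqref{positive}, an object of $\cb$ killed by $p$ has no positive extensions to or from objects of $\cb$. So $\cb$ has a projective generator which is also injective, and this gives $\Lambda_\cd$. For the same reason the realization functor $\D^b(\cb)\to\Tw\cs^{\ge0}$ is an equivalence. The functor $p$ thus factors through the dg stable category. There every object is a module and $\Hom(M,N)=\Hom(M,\Omega N[1])$, so the induced functor is fully faithful by \eqref{positive}. Its image contains the generators $S_a$.
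\end{proof}

\subsection{Filtered objects}

A \emph{filtered object} is an object $M\in\cb$ with a finite decreasing filtration $M_{\ge i}$ whose layers $M_i$ are semisimple. Equivalently, it is a twisted complex $\bigoplus_iM_i$, with each $M_i$ a sum of objects $S_a$, whose Maurer--Cartan element strictly raises $i$. We also regard the $M_i$ as semisimple $\Lambda$-modules.

By Lemma~\ref{stable}(1), the full subcategory of $\ck$ on the objects $S_a\ang{2i}$ has a minimal model in which
\begin{equation}\label{model}
\text{the morphisms from }S_a\ang{2i}\text{ to }S_b\ang{2j}\text{ are }\cs(S_a,S_b)^{\le2(j-i)},
\end{equation}
with the operations of $\cs$. Indeed, the operations of $\cs$ and the components of $\cs\to\cc$ have degree $\le0$, so they respect these truncations.

In \eqref{model}, morphisms of degree $1$ are allowed exactly when $j>i$, and those of degree $0$ or $-1$ exactly when $j\ge i$. A filtered object $M$ therefore defines a twisted complex $\widetilde M\in\ck$ with terms $M_i\ang{2i}$, and we read off the following.
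\begin{enumerate}
\item[(F1)] We have $q\widetilde M\cong pM$. In particular $\widetilde M\in\ct$ if and only if $pM=0$.
\item[(F2)] Suppose that $X\in\ck$ has a finite decreasing filtration by distinguished triangles whose $i$-th layer is $M_i\ang{2i}$, with $M_i$ semisimple. Then $X\cong\widetilde M$ for a filtered object with layers $M_i$.
\item[(F3)] The space $\Hom(\widetilde M,\widetilde N)$ is a quotient of the space of filtration-preserving morphisms $M\to N$, compatibly with composition. Every element of the kernel is a sum of composites
\[
M\to M/M_{\ge i+1}\xrightarrow{\ g\ }N_{\ge i}\to N\qquad\text{with }p(g)=0.
\]
\end{enumerate}
For the last assertion, consider an element of degree $-1$ from $M_i$ to $N_j$, with $j\ge i$. It can be viewed as an element of degree $-1$ from $M/M_{\ge i+1}$ to $N_{\ge i}$ in $\Tw\cs$, and we take for $g$ its differential there.

The next lemma lets us compare two enhancements.

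\begin{lem}\label{transfer}
Let $\cd,\cd'$ be enhancements of $\ct$, and let $M$ be a filtered object for $\cd$ with $pM=0$. There is a filtered object $M'$ for $\cd'$, with the same layers and with $p'M'=0$, such that $\widetilde M\cong\widetilde{M'}$ in $\ct$.
\end{lem}

\begin{proof}
Put $X=\widetilde M$. Set $W_{2i}=e\Omega^{-2i}M_i$, and $W_n=0$ for odd $n$. The layers of $X$ are even shifts of derived fp-injective objects. So for every simple object $s\in\ce$ and every $n$,
\begin{equation}\label{dims}
\dim\Hom(s,X[n])=\dim\Hom(s,W_n).
\end{equation}
This is a statement about $\ct$. We show that any object $X$ of $\ck'$ satisfying \eqref{dims} has a filtration as in (F2), by induction on the number of nonzero $W_n$.

Suppose that $X\ne0$, and let $H^nX$ be its lowest nonzero cohomology object. Then $\Hom(s,X[l])$ vanishes for $l<n$ and equals $\Hom(s,H^nX)$ for $l=n$. So $W_l=0$ for $l<n$, and $H^nX$ has the same socle as $W_n$. Thus $W_n$ is an injective hull of $H^nX$. In particular it is nonzero, and $n=2i$ is even. The embedding $H^nX\to W_n$ defines a map $X\to M_i\ang{2i}$ in $\ck'$, which is bijective on $\Hom(s,-[n])$. Its fibre satisfies \eqref{dims} with $W_n$ replaced by zero, and the induction proceeds. We conclude by (F2) and (F1).
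\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Let $\cd$ be a good enhancement and $\cd'$ any enhancement. Write $\rr$ for the radical of $\Lambda_\cd$ and $P_a$ for the projective cover of $S_a$. We use primes for the corresponding objects attached to $\cd'$.

\smallskip\noindent\emph{Step 1: $\cd'$ is good.}
Give $P_a$ the filtration $P_a\rr^i$, and let $X_a\in\ct$ be the associated object. Lemma~\ref{transfer} gives a filtered object $M'$ for $\cd'$ which is killed by $p'$ and has top layer $S_a$. So $\cd'$ is good. Since $\cd_0$ is good, so is every enhancement, and the roles of $\cd$ and $\cd'$ are now symmetric.

\smallskip\noindent\emph{Step 2: the objects $X_a$ do not depend on the enhancement.}
The module $M'$ is projective and surjects onto $S_a$, so $P_a'$ is a summand of it. Hence $\dim P'_a\le\dim M'=\dim P_a$. By symmetry equality holds, and $M'\cong P'_a$.

The layers of $M'$ are semisimple, so $P'_a\rr'^{\,i}\subseteq M'_{\ge i}$. This gives $\dim P'_a\rr'^{\,i}\le\dim P_a\rr^i$, and by symmetry equality holds again. So $M'$ carries the radical filtration, and $X_a\cong X'_a$ in $\ct$.

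Let $Y_a\in\ct$ be the object associated with the shifted filtration $(P_a)_{\ge i}=P_a\rr^{i-1}$, whose top layer has index $1$. The same argument gives $Y_a\cong Y'_a$.

\smallskip\noindent\emph{Step 3: we have $\Hom(Y_a,X_b)=\Hom(P_a,P_b\rr)$.}
The right-hand side is the space of filtration-preserving morphisms. By (F3) and Lemma~\ref{good}, it suffices to prove that every composite
\[
P_a/P_a\rr^i\to\Lambda_\cd\to P_b\rr^i
\]
is zero. An element $x$ in the image of the first map satisfies $x\rr^i=0$. The left and right socles of a self-injective algebra coincide, so $y\rr=0$ is equivalent to $\rr y=0$. Using this $i$ times gives $\rr^ix=0$. The second map sends $x$ into $P_b\rr^ix=0$.

\smallskip\noindent\emph{Step 4: recovering the multiplication.}
The identity of $P_a$ defines a morphism $t_a\colon X_a\to Y_a$. By (F3), the ring $\End(X_a)$ is a quotient of the local ring $\End(P_a)$, and $t_a$ generates $\Hom(X_a,Y_a)$ as a module over it. The same holds for $t'_a$. Two generators of a cyclic module over a local ring differ by a unit. We may therefore choose the isomorphisms of Step 2 so that $t_a$ corresponds to $t'_a$ for every $a$.

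Step 3 identifies $\bigoplus_{a,b}\Hom(Y_a,X_b)$ with $\rr$, graded by pairs of vertices. Under this identification the product of $f\colon Y_b\to X_c$ and $g\colon Y_a\to X_b$ is $f\circ t_b\circ g$. So $\rr\cong\rr'$ as algebras without unit, compatibly with the vertices. A split basic algebra is obtained from its radical by adjoining the vertex idempotents. Hence $\Lambda_\cd\cong\Lambda_{\cd'}$.

\smallskip
Lemma~\ref{good} now gives $\cc\cong\cc'$. By Lemma~\ref{stable}(3) there is a t-exact equivalence $\cd\cong\cd'$, and Corollary~\ref{reduce} applies.\qed

\section{Non-uniqueness}\label{sec:C}

We identify the acyclic complexes over a cyclic Nakayama algebra with dg modules over a graded hereditary algebra, and then deform that algebra.

\subsection{The two enhancements}

Let $k$ be a field which is a quotient of $\kk$, and put $K=k(x_1,\dots,x_{12})$. Let $Q$ be the oriented cycle with $r$ vertices, where $r$ is $1$ or $10$. Let $\Lambda$ be the quotient of the path algebra $KQ$ by all paths of length two. It is self-injective.

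Let $H$ be the path algebra $KQ$, graded by placing the arrows in degree $-1$. The sum $u$ of the paths of length $10$ is central and has degree $-10$. Write $\D^?_f(H)$ for the derived dg category of dg $H$-modules whose cohomology is finite-dimensional over $K$ in each degree and satisfies the boundedness condition $?$.

\begin{lem}\label{nakayama}
The dg category $\D^?_f(H)$ is equivalent to the standard enhancement of $\Ac^?(\fmod\Lambda)$.
\end{lem}

\begin{proof}
The non-projective indecomposable $\Lambda$-modules are the simple ones. Number them so that $\Omega S_a=S_{a+1}$ for $a\in\mathbb Z/r$. Evaluation at the $S_a$ identifies $\ce$ with $\fmod K^r$.

Let $T_a$ be the augmented minimal projective resolution of $S_a$, with $S_a$ in degree zero. For an acyclic complex $X$,
\[
\Hom(T_a,X[j])=\Hom(S_a,X[j])=(H^jX)(S_a).
\]
We have $\tau^{\le-1}T_a\cong T_{a+1}[1]$. It follows that the graded endomorphism algebra of $T=\bigoplus T_a$ is $H$, with the maps $T_{a+1}[1]\to T_a$ as arrows. Choosing chain maps representing the arrows gives a quasi-isomorphism $H\to\REnd(T)$.

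The functor $\RHom(T,-)$ is t-exact. It is fully faithful on the subcategory generated by the $T_a$, which contains the simple objects $\Cone(T_{a+1}[1]\to T_a)$ of $\ce$. So it is an equivalence for $?=b$. The categories $\D_f(H)$ and $\D^+_f(H)$ are right complete and $\D^-_f(H)$ is left complete, as one sees by taking homotopy colimits and limits of dg modules. The other cases follow from Lemmas~\ref{complete} and~\ref{accomplete}.
\end{proof}

Consider the Hochschild cocycle of $K$ over $k$ given by
\[
\eta(a_1,\dots,a_{12})=\frac{\partial a_1}{\partial x_1}\cdots\frac{\partial a_{12}}{\partial x_{12}}.
\]
Its antisymmetrization takes the value $1$ at $(x_1,\dots,x_{12})$. The antisymmetrization of a coboundary with values in a symmetric bimodule is zero. So $\eta$ is not a coboundary, even after restriction to $k[x]=k[x_1,\dots,x_{12}]$ with values in $K$.

There is a strictly unital $k[u]$-linear $A_\infty$-structure on $K[u]$ whose only operations are the usual product and $m_{10j+2}=\eta_ju^j$ for $j\ge1$, where $\eta_1=\eta$. Indeed, the obstruction to choosing the normalized cochain $\eta_j$ for $j\ge2$ lies in $\mathrm{HH}^{10j+3}_k(K)$, which vanishes because $K$ has Hochschild dimension $12$. Call this $A_\infty$-algebra $K[u]_\eta$, and put
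\[
H_\eta=K[u]_\eta\otimes_{k[u]}kQ.
\]
This is a minimal $A_\infty$-structure on $H$ with $m_3=\dots=m_{11}=0$. Define $\D^?_f(H_\eta)$ as for $H$. The next lemma follows the method of \cite{RSV}.

\begin{lem}\label{same}
The dg categories $\D^?_f(H_\eta)$ and $\D^?_f(H)$ have equivalent triangulated homotopy categories.
\end{lem}

\begin{proof}
Call a module \emph{free} if it is a direct sum of shifts of the projective modules at the vertices. Morphisms between free modules are column-finite matrices over $H$, and the operations of $H_\eta$ extend to such matrices. Every graded submodule of a free $H$-module is free. Hence, over either $H$ or $H_\eta$, every object of the derived category is the cone of a morphism between free modules.

So every object is a twisted complex with two steps. Every distinguished triangle is isomorphic to the standard triangle of a morphism between two such objects, whose cone has four steps. Both triangulated categories can therefore be described using only twisted complexes of free modules with at most four steps.

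For these, at most three consecutive arguments of an operation can be Maurer--Cartan elements. The Maurer--Cartan equation, the differential and the composition thus involve only the $m_j$ with $j\le3$, $j\le7$ and $j\le11$ respectively. These operations are the same for $H$ and $H_\eta$. The two descriptions coincide, including shifts and standard triangles. The resulting exact equivalence preserves cohomology modules, so it restricts to the subcategories in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

Take $r=10$. By Lemmas~\ref{nakayama} and~\ref{same}, both $\D^?_f(H)$ and $\D^?_f(H_\eta)$ are enhancements of $\Ac^?(\fmod\Lambda)$. We distinguish them by the following property.
\begin{enumerate}
\item[(S)] If $\End(Z)$ is a field, then $\tau^{\le0}\REnd(Z)\to\End(Z)$ has a section in the homotopy category of dg $\kk$-algebras.
\end{enumerate}

Every object of $\D^?_f(H)$ satisfies (S). Indeed, $H$ is graded hereditary, so $Z$ is isomorphic to its cohomology module $M$. The ring of degree zero endomorphisms of $M$ acts strictly on $M$, and thus maps to $\tau^{\le0}\REnd(Z)$. It is a retract of $\End(Z)$, so it equals $\End(Z)$ when the latter is a field.

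Now let $P$ be the projective $H_\eta$-module at one vertex, and put $Z=\tau^{\ge-10}P\in\D^b_f(H_\eta)$. As $r=10$, we have $\REnd(P)\cong K[u]_\eta$. Truncation gives a morphism of dg algebras $\REnd(P)\to\tau^{\le0}\REnd(Z)$. Since $\Hom(Z,Z[-j])=\Hom(P,Z[-j])$ for $j\ge0$, it induces an isomorphism
\[
B:=K[u]_\eta/(u^2)\cong\tau^{\le0}\REnd(Z).
\]
In particular $\End(Z)=K$.

Suppose that $B\to K$ has a section over $\kk$. Restrict it to $\kk[x]$ and extend scalars to $k$. As $\kk[x]$ is flat over $\kk$, we obtain a $k$-linear $A_\infty$-morphism $f\colon k[x]\to B$ whose first component is the inclusion into $K$. For degree reasons, its only other component is $f_{11}$. The relation with twelve arguments then says that $\eta u$, restricted to $k[x]$, is the coboundary of $\pm f_{11}$. This is impossible, so $Z$ violates (S). This proves (1).

Part (2) follows from (1) and the equivalence \eqref{auslander}.\qed

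\subsection{A commutative example and a question}

Some hypothesis on the scheme is needed in Corollary~\ref{schemes}.

\begin{prop}\label{point}
Let $\kk=k$ be a field of characteristic zero and let $X=\operatorname{Spec}K[\varepsilon]/(\varepsilon^2)$. Then none of the categories $\Ac^?(\Coh(X))$ has a unique enhancement.
\end{prop}

\begin{proof}
Take $r=1$, so that $\Lambda=K[\varepsilon]/(\varepsilon^2)$, $H=K[t]$ and $u=t^{10}$. As above, the object $Z=\tau^{\ge-10}H_\eta$ has
\[
\tau^{\le0}\REnd(Z)\cong B:=H_\eta/(t^{11}).
\]
Suppose that the two enhancements are equivalent. Then $B\cong\tau^{\le0}\REnd(M)$ for a graded $H$-module $M$. The graded endomorphisms of $M$ of degree $\le0$ form an algebra $B'$ with a morphism to $B$. This morphism splits a surjection $H^*B\to B'$, whose kernel has square zero because $H$ is graded hereditary. As $H^*B=K[t]/(t^{11})$, such a splitting forces the kernel to vanish. So $B$ is formal.

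Choose an $A_\infty$-isomorphism $f\colon B\to H^*B$ with $f_1=\mathrm{id}$. If its first nonzero higher component $f_j$ has $j\le10$, then $f_j$ is a Hochschild cocycle. In characteristic zero it exponentiates to an $A_\infty$-automorphism of $H^*B$, and so it can be removed. We may thus assume that $f_2=\dots=f_{10}=0$. Then $m_{12}$ is the coboundary of $\pm f_{11}$. Restricting to $K$ shows that $\eta$ is a coboundary, a contradiction.
\end{proof}

Theorems~\ref{A} and~\ref{B} cover the split finite-dimensional algebras that are nonsingular or self-injective. Neither proof extends as it stands to the remaining algebras.

\begin{qn}\label{open}
Does $\Ac^?(\fmod\Lambda)$ have a unique enhancement for every finite-dimensional algebra $\Lambda$ over an algebraically closed ground field?
\end{qn}

\end{document}
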